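\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{exam*}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sV}{\mathsf V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}

\title{Birational sequences with no finitely generated essential monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Fourier and Littelmann attach a monoid $\Gamma(S,>)$ to a birational sequence $S$ and a monomial order $>$. It yields toric degenerations of spherical varieties if it is finitely generated and saturated. We show that this hypothesis cannot always be met by choosing the order. For every simple group of large rank we construct a birational sequence, using no root more than twice, such that for \emph{every} monomial order the monoid is neither finitely generated nor saturated. The same holds for the monoids of all but boundedly many flag varieties of the group.
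\end{abstract}

\maketitle

\section{Introduction}

Toric degenerations of flag varieties have been obtained from the dual canonical basis \cite{Ca,AB} and from PBW filtrations \cite{FeFL}. Fang, Fourier and Littelmann \cite{FFL} placed these constructions in one framework, whose input is a sequence of roots and a monomial order. In their examples the order is chosen to suit the sequence. This article asks whether a suitable order always exists.

We recall the setting. Let $G$ be a simple, simply connected complex algebraic group with maximal torus $T$ and $N$ positive roots. A sequence $S=(\beta_1,\dots,\beta_N)$ of positive roots is \emph{birational} if
$$
\pi:\C^N\to U^-,\qquad z\mapsto \exp(z_1f_{\beta_1})\cdots\exp(z_Nf_{\beta_N}),
$$
is a birational map. A monomial order on $\N^N$ then determines the global essential monoid $\Gamma=\Gamma(S,>)$, a monoid $\Gamma(\la)$ for each dominant weight $\la$, and a filtration on the coordinate ring of every affine or polarized $G$-variety. The main theorem of \cite{FFL} states that if $\Gamma$ is finitely generated and saturated, then these filtrations degenerate all affine or polarized spherical $G$-varieties to normal toric varieties.

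It is conjectured in \cite{FFL} that $\Gamma$ is finitely generated for all pairs $(S,>)$. Saturation is known to fail for a pair in type $\mathtt G_2$ \cite{BFF}. A failure for one order, however, does not rule out the sequence: to get toric degenerations from $S$, a single good order is enough. Our main result says that some sequences have none, even if only one of the two conditions is required.

\begin{thm*}
There is an absolute constant $C$ with the following property. Let $G$ have rank greater than $C$. Then there are a birational sequence $S$, in which no root occurs more than twice, and a set $\mathcal A$ containing all but at most $C$ of the simple roots, such that the following holds for every dominant weight $\la$ with $\langle\la,\alpha^\vee\rangle>0$ for some $\alpha\in\mathcal A$.
\begin{itemize}
\item[i)] For every monomial order, the monoids $\Gamma(\la)$ and $\Gamma$ are neither finitely generated nor saturated.
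\item[ii)] Let $R$ be the coordinate ring of an irreducible affine $G$-variety, or the section ring of a polarized one, and suppose that $V(\la)^*$ occurs in $R$. For every monomial order, $\operatorname{gr}R$ is neither finitely generated nor normal. The limit $\operatorname{Proj}\C[\Gamma(\la)]$ of $G/P_\la$ is not of finite type.
\item[iii)] Let the weight function $\Psi$ run through the integral points of any nonempty open cone in $\R_{>0}^N$, and refine each $\Psi$ to a monomial order. Then $\Gamma(\la)$ takes infinitely many values.
\end{itemize}
\end{thm*}

Thus the finite generation conjecture remains false when ``for all orders'' is weakened to ``for some order''. It is also conjectured in \cite[\S10.2]{FFL} that the space of weight functions has a finite triangulation with $\Gamma$ constant on the open simplices. By iii), for our sequence $\Gamma$ is constant on no open set.

The first example below illustrates the range of the theorem. The other two show that its restrictions are needed.

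\begin{exam*}
\emph{Flag varieties.} The theorem applies to every polarization of $G/B$, and to all but at most $2^C$ of the varieties $G/P$. For $SL_n$, one sequence serves for all Grassmannians $\mathrm{Gr}(k,n)$ with $C\le k\le n-C$.
\end{exam*}

\begin{exam*}
\emph{Sequences without repetitions.} For $SL_n$ and $Sp_{2n}$, every enumeration of the positive roots admits an order for which $\Gamma$ is finitely generated and saturated; see \cite{FFR,BFF} and \cite[\S14]{FFL}. So ``twice'' cannot be replaced by ``once''.
\end{exam*}

\begin{exam*}
\emph{Projective space.} For $SL_n$, distinct monomials of the same degree in the coordinates of $V(\omega_1)$ have distinct weights. Hence $\Gamma(\omega_1)\simeq\N^n$ for all $(S,>)$, and some simple roots must be excluded from $\mathcal A$.
\end{exam*}

Algebras whose initial algebra is not finitely generated for any order are known in the theory of SAGBI bases \cite{RS,Ku,Re}. We use the simplest case of Reichstein's theorem on multiplicative invariants \cite{Re}: the Laurent polynomials in two variables that are invariant under $(v_1,v_2)\mapsto(v_1^{-1},v_2^{-1})$. The difficulty is to locate this ring in a flag variety for \emph{every} order, in coordinates that come from a birational product of root subgroups.

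Section~\ref{sec:monoids} lists operations that preserve finite generation and saturation. In section~\ref{sec:core} we extract Reichstein's ring from a $12\times12$ matrix whose entries are sums of two terms. The only condition on the order is which term is the lower one in each entry. In section~\ref{sec:ramsey} we build a large matrix in which every order produces this pattern somewhere. The tool is the Hales--Jewett theorem \cite{HJ}, used as in the partite lemma of Ne\v set\v ril and R\"odl \cite{NR}. In section~\ref{sec:sequence} we place the large matrix in a birational sequence. Birationality is checked by solving linear systems, as for Bossinger's iterated sequences \cite{Bo}. Block matrices and Levi subgroups are also used by Chen, Li and Wei \cite{CLW} to construct dominant sequences that are not birational. Sections~\ref{sec:proof} and~\ref{sec:deg} complete the proof.

The constant $C$ comes from the Hales--Jewett theorem and is very large. We do not determine the smallest rank in which such a sequence exists, and the theorem says nothing about the exceptional groups.

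\section{Glossary}
The following notation is used throughout.
\begin{itemize}
\item[-] $[d]=\{1,\dots,d\}$; $\Lambda$: the weight lattice; $f_\beta$: a root vector of weight $-\beta$;
\item[-] $U^-$: the maximal unipotent subgroup belonging to the negative roots;
\item[-] $V(\la)$: the irreducible module with highest weight vector $v_\la$; $P_\la$: the stabilizer of $\C v_\la$;
\item[-] $\C(z)=\C(z_1,\dots,z_N)$; $\operatorname{wt}(\bm)=\sum_r m_r\beta_r$ for $\bm\in\Z^N$;
\item[-] for $SL_n$: $U^-$ is lower unitriangular, $f_{\epsilon_i-\epsilon_j}$ is the matrix unit in row $j$ and column $i$, and $\alpha_k=\epsilon_k-\epsilon_{k+1}$;
\item[-] $A_{I,J}$: the submatrix of $A$ with rows $I$ and columns $J$.
\end{itemize}

\section{Valuation monoids}\label{sec:monoids}

\subsection{The essential monoids}
A monomial order extends uniquely to a total order on the group $\Z^N$. Let $\nu$ be the associated lowest term valuation of $\C(z)$: the value of a nonzero polynomial is its smallest exponent. For a subalgebra $R\subset\C(z)$ we write $\nu(R)$ for the monoid $\nu(R\setminus\{0\})$. By \cite[\S10.2]{FFL}, the set of essential multi-exponents of $V(\la)$ is
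$$
es(\la)=\{\nu(\xi(\pi(z)v_\la))\mid 0\ne\xi\in V(\la)^*\}.
$$
We take this as the definition for an arbitrary monomial order. Then
$$
\Gamma=\{(\la,\bm)\mid \la\text{ dominant},\ \bm\in es(\la)\},\qquad
\Gamma(\la)=\{(d,\bm)\mid d\in\N,\ \bm\in es(d\la)\}.
$$

\subsection{Derived monoids}
A submonoid $\Delta$ of a lattice is \emph{saturated} if every element of $\Z\Delta$ with a positive multiple in $\Delta$ belongs to $\Delta$.

\begin{defn}
We call $\Delta$ \emph{bad} if it is neither finitely generated nor saturated. A monoid is \emph{derived} from $\Delta$ if, up to isomorphism, it is obtained by finitely many operations of the two forms
$$
\Delta\mapsto\Delta\cap M\quad(M\text{ a subgroup}),\qquad
\Delta\mapsto\Delta+\Z\gamma\quad(\gamma\in\Delta).
$$
\end{defn}

For example, $\Gamma(\la)\simeq\Gamma\cap(\Z\la\times\Z^N)$ is derived from $\Gamma$ if $\la\ne0$. For $0\neq f\in R$, the monoid $\nu(R[f^{-1}])=\nu(R)+\Z\nu(f)$ is derived from $\nu(R)$.

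\begin{lem}\label{lem:derived}
If a monoid derived from $\Delta$ is not finitely generated, then $\Delta$ is not finitely generated. The same holds with ``saturated'' in place of ``finitely generated''.
\end{lem}

\begin{proof}
We check that both operations preserve each property. Given a surjection $\N^d\to\Delta$, the preimage of $\Delta\cap M$ is the intersection of $\N^d$ with a subgroup of $\Z^d$. It is finitely generated by Gordan's lemma.

Now let $\Delta$ be saturated, and let $\delta\in\Z\Delta$ satisfy $j\delta=\gamma'-i\gamma$ with $\gamma'\in\Delta$, $i\ge0$, $j\ge1$. Then $j(\delta+i\gamma)=\gamma'+(j-1)i\gamma\in\Delta$, so $\delta+i\gamma\in\Delta$. Hence $\Delta+\Z\gamma$ is saturated. The other two cases are immediate.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $R_1,R_2\subset\C(z)$ be subalgebras with $\nu(R_i)\subset M_i$, where $M_1,M_2$ are subgroups of $\Z^N$ and $M_1\cap M_2=0$. Then $\nu(R_1)=\nu(R_1R_2)\cap M_1$.
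\end{lem}

\begin{proof}
Every finite-dimensional subspace of $\C(z)$ has a basis with pairwise distinct values. So a nonzero $f\in R_1R_2$ is a sum $\sum f_ig_i$ with $0\ne f_i\in R_1$ and with elements $g_i\in R_2$ of pairwise distinct values. The summands have distinct values, hence $\nu(f)=\nu(f_i)+\nu(g_i)$ for some $i$. If this lies in $M_1$, then $\nu(g_i)=0$.
\end{proof}

\section{A matrix whose entries generate a bad algebra}\label{sec:core}

Let $j\mapsto j^+$ be the permutation $(1\ 2)(3\ 4\ 5\ 6)(7\ 8\ 9\ 10)(11\ 12)$ of $[12]$, and let $O_0,O_1,O_2,O_3$ be its orbits in this order. Note that $j$ and $j^+$ have opposite parities. Put
$$
D_q=\{(j,j),\,(j^+,j)\mid j\in O_q\},\qquad D=D_0\cup D_1\cup D_2\cup D_3.
$$
Define $b:[12]\to[3]$ by
$$
(b(1),\dots,b(12))=(1,3,\ \ 2,1,3,1,\ \ 1,2,3,2,\ \ 2,3).
$$
We write $\bar\imath\in\{0,1\}$ for the parity of $i$.

\begin{prop}\label{prop:core}
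Let $a_i,c_j,\eta_{ij}$ $(i,j\in[12])$ and $g_{0,l},g_{1,l}$ $(l\in[3])$ be nonzero elements of $\C(z)$ whose values are linearly independent. Put
$$
\mu_{ij}=a_i\,g_{\bar\imath,b(j)}\,c_j,\qquad u_{ij}=\mu_{ij}+\eta_{ij}.
$$
Assume that $\nu(\mu_{ij})<\nu(\eta_{ij})$ if and only if $(i,j)\in D$. Then the monoid $\nu(\C[u_{ij}\mid i,j\in[12]])$ is bad.
\end{prop}

The proof occupies the rest of this section.

\subsection{A grading}
For $e\in D$ write $u_e=\mu_e(1+\ve_e)$, so that $\nu(\ve_e)>0$. Consider three subgroups of $\Z^N$:
\begin{itemize}
\item[-] $M_0$, generated by the values of the $a_i$, $c_j$, $g_{0,l}$, $g_{1,l}$;
\item[-] $M_1$, generated by the $\nu(\ve_e)$ with $e\in D$;
\item[-] $M_2$, generated by the $\nu(u_e)=\nu(\eta_e)$ with $e\notin D$.
\end{itemize}
All these generators together are linearly independent.

The algebra generated over the field $\C(\ve_e\mid e\in D)$ by the $a_i,c_j,g_{0,l},g_{1,l}$ and their inverses is therefore a Laurent polynomial ring. It is graded by $M_0$, and $\deg u_e=\nu(u_e)=\nu(\mu_e)$ for $e\in D$. A nonzero homogeneous element of degree $\delta$ has its value in $\delta+M_1$. Consequently, for every graded subalgebra $R'$ and every $\delta\in M_0$,
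\begin{equation}\label{eq:graded}
\nu(R')\cap(\delta+M_1)=\nu(R'_\delta\setminus\{0\}).
\end{equation}

Let $R=\C[u_e\mid e\in D]$. Its values lie in $M_0+M_1$, and those of $\C[u_e\mid e\notin D]$ lie in $M_2$. By Lemmas~\ref{lem:derived} and~\ref{lem:tensor}, it suffices to show that $\nu(R)$ is bad. Put
$$
\Pi_q=\prod_{j\in O_q}u_{jj},\qquad \Pi'_q=\prod_{j\in O_q}u_{j^+j},\qquad
\rho_q=\Pi_q/\Pi_q',\qquad \rho^{\bn}=\prod_{q=0}^3\rho_q^{n_q}.
$$

\begin{lem}\label{lem:ap}
The Laurent monomials of degree zero in the $u_e$, $e\in D$, are exactly the $\rho^{\bn}$ for which $\bn=(n_0,n_1,n_2,n_3)\in\Z^4$ is an arithmetic progression.
\end{lem}

\begin{proof}
Replace each $u_e$ by $\mu_e$ in a Laurent monomial. The factors $a_i$ and $c_j$ cancel if and only if the exponents sum to zero in every row and every column. This means that the monomial is some $\rho^{\bn}$. With $h_l=g_{1,l}/g_{0,l}$, the replacement turns $\rho_0,\dots,\rho_3$ into
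$$
h_1/h_3,\qquad h_2h_3/h_1^2,\qquad h_1h_3/h_2^2,\qquad h_2/h_3.
$$
The exponents of $h_1$ and $h_2$ in the image of $\rho^{\bn}$ are $n_0-2n_1+n_2$ and $n_1-2n_2+n_3$. The exponent of $h_3$ is minus their sum.
\end{proof}

\subsection{Failure of saturation}
Let $R'=R[(\Pi_1\Pi_1'\Pi_3\Pi_3')^{-1}]$. It is spanned by the Laurent monomials in the $u_e$ whose exponents on $D_0\cup D_2$ are nonnegative. The element $\nu(\rho_2)=\deg\rho_2$ lies in $\Z\nu(R')$. Lemma~\ref{lem:ap}, applied to $(0,1,2,3)$, gives
$$
2\nu(\rho_2)=\nu(\rho_1^{-1}\rho_3^{-3})\in\nu(R').
$$
Suppose that $\nu(\rho_2)\in\nu(R')$. By \eqref{eq:graded}, one of the spanning monomials has the same degree as $\rho_2$. It is then $\rho_2\rho^{\bn}$ for an arithmetic progression $\bn$. Nonnegativity on $D_0\cup D_2$ forces $n_0=0$ and $n_2=-1$, which is impossible because $n_2-n_0$ is even. Thus $\nu(R')$ is not saturated, and neither is $\nu(R)$.

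\subsection{Failure of finite generation}
Put $\delta_r=\min\{\nu(\ve_e)\mid e\in D_r\}$ for $0\le r\le3$. These four elements are positive and linearly independent. If $\bn\ne0$ is an arithmetic progression, then $\rho^{\bn}=\prod_r\prod_{e\in D_r}(1+\ve_e)^{\pm n_r}$. Since the $\nu(\ve_e)$ are positive and distinct, it follows that
\begin{equation}\label{eq:minusone}
\nu(\rho^{\bn}-1)=\min\{\delta_r\mid n_r\ne0\}.
\end{equation}

Choose $q\in\{0,1\}$ such that the smallest of $\delta_0,\dots,\delta_3$ is $\delta_q$ or $\delta_{q+2}$. Set
$$
\chi_1=\prod_r\rho_r^{\,r-q},\qquad \chi_2=\prod_r\rho_r^{\,q+2-r},\qquad \psi=\prod_r\rho_r,
\qquad \gamma_i=\nu(\chi_i-1).
$$
Then $\chi_1\chi_2=\psi^2$. By \eqref{eq:minusone}, $\gamma_1=\min_{r\ne q}\delta_r$ and $\gamma_2=\min_{r\ne q+2}\delta_r$. By the choice of $q$ these are two different $\delta_r$, so $\gamma_1$ and $\gamma_2$ are linearly independent.

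Invert $\Pi_r\Pi_r'$ in $R$ for the two indices $r\ne q,q+2$. The resulting algebra contains the homogeneous element
$$
F=(\Pi_q'\Pi_{q+2}')^2(\chi_1-1)(\chi_2-1).
$$
Invert $F$ too, and let $R^\circ$ be the part of degree zero. By \eqref{eq:graded}, $\nu(R^\circ)$ is derived from $\nu(R)$. By Lemma~\ref{lem:ap}, $R^\circ$ is spanned by the elements
\begin{equation}\label{eq:span}
\frac{(\Pi_q'\Pi_{q+2}')^{2d}\rho^{\bn}}{F^d}=\frac{\rho^{\bn}}{(\chi_1-1)^d(\chi_2-1)^d},
\end{equation}
where $d\in\N$ and $\bn$ is an arithmetic progression with $0\le n_q,n_{q+2}\le2d$.

Adjoin a square root $\sigma_1$ of $\chi_1$ to $\C(z)$, and extend $\nu$ to a valuation with values in $\mathbb Q^N$. Since $\nu(\sigma_1^2-1)>0$, we may choose the sign of $\sigma_1$ so that $\nu(\sigma_1-1)>0$. Then $\sigma_2=\psi/\sigma_1$ satisfies $\sigma_2^2=\chi_2$ and $\nu(\sigma_2-1)>0$. The elements
$$
v_i=\frac{\sigma_i-1}{\sigma_i+1}=\frac{\chi_i-1}{(\sigma_i+1)^2}\qquad(i=1,2)
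$$
have the values $\gamma_i$. In particular, they are algebraically independent.

For an arithmetic progression we have $\rho^{\bn}=\sigma_1^{n_{q+2}}\sigma_2^{n_q}$, and $(n_q,n_{q+2})$ is an arbitrary pair of integers of equal parity. The functions $\sigma_i^l/(\sigma_i^2-1)^d$ with $0\le l\le2d$ span the same space as $v_i^{-d},\dots,v_i^{d}$. So \eqref{eq:span} spans the invariants of $\C[v_1^{\pm1},v_2^{\pm1}]$ under $(\sigma_1,\sigma_2)\mapsto(-\sigma_1,-\sigma_2)$. This involution inverts both $v_i$, hence
$$
R^\circ=\operatorname{span}\{v_1^{k}v_2^{l}+v_1^{-k}v_2^{-l}\mid k,l\in\Z\}.
$$
Distinct monomials in $v_1,v_2$ have distinct values. Therefore
\begin{equation}\label{eq:half}
\nu(R^\circ)=\{\gamma\in\Z\gamma_1\oplus\Z\gamma_2\mid\gamma\le0\}.
\end{equation}

We conclude as in \cite{Re}. If this monoid were finitely generated, it would span a rational polyhedral cone $K$ in the plane with $K\cup-K=\R^2$. Such a cone contains a rational line. The monoid would then contain both $\gamma$ and $-\gamma$ for some $\gamma\ne0$, contradicting \eqref{eq:half}. So $\nu(R)$ is not finitely generated, and Proposition~\ref{prop:core} is proved.\qed

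\section{Patterns and the Hales--Jewett theorem}\label{sec:ramsey}

\subsection{Patterns}
\begin{defn}
A \emph{pattern} consists of finite sets $\sX,\sY$ and, for each $\ka\in[3]$, the following data: equivalence relations $\sim_\ka$ on $\sX$ and on $\sY$, and a subset $E_\ka\subset\sX\times\sY$ which is a union of products of $\sim_\ka$-classes. The \emph{type} of $(x,y)\in\sX\times\sY$ is $\{\ka\mid(x,y)\in E_\ka\}$. An \emph{embedding} of patterns is a pair of injections which preserves types, and which preserves and reflects each relation $\sim_\ka$.
\end{defn}

We use the Hales--Jewett theorem \cite{HJ} in the following form. For every nonempty finite alphabet there is a $d$ such that every $2$-colouring of the words of length $d$ has a monochromatic line. A \emph{line} is given by a nonempty set $K\subset[d]$ and fixed letters at the positions outside $K$. It consists of the words which have these letters outside $K$ and are constant on $K$.

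\begin{lem}\label{lem:ramsey}
For every pattern $\Theta_0$ there is a pattern $\Theta$ with the following property. For every $2$-colouring of the pairs $(x,y)$ of $\Theta$, there is an embedding $\Theta_0\to\Theta$ such that, for each two-element set $\tau\subset[3]$, all pairs of type $\tau$ in the image have the same colour.
\end{lem}

\begin{proof}
It suffices to treat one type $\tau$, since we can then repeat the construction for the other two and compose the embeddings. Let $\sX,\sY$ be the sets of $\Theta_0$. Take the pairs of type $\tau$ as the alphabet, which we may assume to be nonempty, and let $d$ be as above.

Define $\Theta$ on $\sX^d$ and $\sY^d$, with the relations $\sim_\ka$ taken coordinatewise. For $\ka\in\tau$, a pair of tuples lies in $E_\ka$ if \emph{all} its coordinate pairs do. For $\ka\notin\tau$, it lies in $E_\ka$ if \emph{some} coordinate pair does. This is a pattern.

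A word of length $d$ is an element of $\sX^d\times\sY^d$, so a given colouring has a monochromatic line. Let $(x_r,y_r)$, $r\notin K$, be its fixed letters. Send $x\in\sX$ to the tuple with entry $x$ on $K$ and entries $x_r$ elsewhere, and do the same for $\sY$. These maps preserve and reflect $\sim_\ka$. They preserve types because the fixed letters have type $\tau$. They send every pair of type $\tau$ into the line.
\end{proof}

For each permutation $(\ka_1,\ka_2,\ka_3)$ of $[3]$ we define a \emph{model} pattern on the sets $[12]\times[12]$ and $[12]$:
\begin{itemize}
\item[-] $\sim_{\ka_1}$ and $\sim_{\ka_3}$ are equality;
\item[-] $(i,h)\sim_{\ka_2}(i',h')$ if $i\equiv i'\pmod 2$, and $j\sim_{\ka_2}j'$ if $b(j)=b(j')$;
\item[-] the pair $((i,h),j)$ has type $\{\ka_2,\ka_3\}$ if $(i,j)\in D$, and type $\{\ka_1,\ka_2\}$ otherwise.
\end{itemize}
Let $\Theta_0$ be the disjoint union of the six models; pairs taken from different models have empty type. From now on $\Theta$ is a fixed pattern provided by Lemma~\ref{lem:ramsey} for this $\Theta_0$, and $\sX,\sY$ are its sets.

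\subsection{The matrix $H$}
Consider the set
$$
\sV=\sX\ \sqcup\ \bigsqcup_\ka\sX/{\sim_\ka}\ \sqcup\ \bigsqcup_\ka\sY/{\sim_\ka}\ \sqcup\ \sY,
$$
totally ordered so that the four parts appear in this order. Draw three families of arrows, each arrow carrying its own variable:
$$
x\xrightarrow{\ a(\ka,x)\ }[x]_\ka,\qquad
[x]_\ka\xrightarrow{\ g(\ka,x,y)\ }[y]_\ka\ \text{ if }(x,y)\in E_\ka,\qquad
[y]_\ka\xrightarrow{\ c(\ka,y)\ }y.
$$
There is at most one arrow between two classes, so $g(\ka,x,y)$ depends only on $\ka$, $[x]_\ka$ and $[y]_\ka$.

For $r=1,2,3$, let $H_r$ be the lower unitriangular $\sV\times\sV$ matrix which has the variable of each arrow $v\to v'$ of the $r$-th family in row $v'$ and column $v$. It is a product of commuting root subgroup elements, one for each arrow. Put $H=H_3H_2H_1$. This matrix fixes the basis vectors indexed by $\sY$, and for $x\in\sX$, $y\in\sY$ we have
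$$
H_{yx}=\sum_{\ka:\,(x,y)\in E_\ka}m_\ka(x,y),\qquad m_\ka(x,y)=a(\ka,x)\,g(\ka,x,y)\,c(\ka,y).
$$

\begin{prop}\label{prop:force}
Let $\varphi$ run through the embeddings of the six models into $\Theta$. Assume that the variables of $H$ and further variables $t^\varphi_{ih}$ $(i,h\in[12])$ are distinct members of $z_1,\dots,z_N$. Put
$$
u^\varphi_{ij}=\sum_{h=1}^{12}H_{\varphi(j),\varphi(i,h)}\,t^\varphi_{ih}\qquad(i,j\in[12]).
$$
\begin{itemize}
\item[i)] For all $\varphi$ and $i$, the matrix $(H_{\varphi(j),\varphi(i,h)})_{j,h}$ is invertible over $\C(z)$.
\item[ii)] For every monomial order there is a $\varphi$ such that the $u^\varphi_{ij}$ satisfy the assumptions of Proposition~\ref{prop:core}.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varphi$ embed the model of $(\ka_1,\ka_2,\ka_3)$. We identify this model with its image and drop $\varphi$ from the notation. Then
$$
H_{j,(i,h)}=m_{\ka_2}((i,h),j)+m_{\ka}((i,h),j),
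$$
where $\ka=\ka_3$ if $(i,j)\in D$ and $\ka=\ka_1$ otherwise. Since $\sim_\ka$ is equality on the model, the variable $g(\ka,(i,h),j)$ occurs in no other of these $12^3$ entries. This proves i).

For ii), colour each pair $(x,y)$ of type $\{\ka,\ka'\}$, $\ka<\ka'$, according to whether $\nu(m_\ka(x,y))<\nu(m_{\ka'}(x,y))$. Colour the other pairs arbitrarily. On the copy of $\Theta_0$ given by Lemma~\ref{lem:ramsey}, the comparison depends only on $\{\ka,\ka'\}$, so it defines a tournament on $[3]$. Every such tournament has a directed path through its three vertices. Hence the copy contains a model, for some $(\ka_1,\ka_2,\ka_3)$, on which
\begin{equation}\label{eq:compare}
\begin{aligned}
\nu(m_{\ka_1})&<\nu(m_{\ka_2})&&\text{for all pairs of type }\{\ka_1,\ka_2\},\\
\nu(m_{\ka_2})&<\nu(m_{\ka_3})&&\text{for all pairs of type }\{\ka_2,\ka_3\}.
\end{aligned}
\end{equation}
Let $\varphi$ be its embedding. Then $u_{ij}=a_i\,g_{\bar\imath,b(j)}\,c_j+\eta_{ij}$, where
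\begin{align*}
a_i&=\sum_h t_{ih}\,a(\ka_2,(i,h)),& g_{\bar\imath,b(j)}&=g(\ka_2,(i,h),j),\\
\eta_{ij}&=\sum_h t_{ih}\,m_\ka((i,h),j),& c_j&=c(\ka_2,j).
\end{align*}
Both $\mu_{ij}=\sum_ht_{ih}m_{\ka_2}((i,h),j)$ and $\eta_{ij}$ are sums of twelve distinct monomials, and \eqref{eq:compare} compares them term by term. So $\nu(\mu_{ij})<\nu(\eta_{ij})$ exactly when $(i,j)\in D$.

It remains to check linear independence. The lowest term of $\eta_{ij}$ contains a variable $g(\ka,(i,h),j)$ which occurs in none of the other listed elements. The remaining elements $a_i$, $c_j$, $g_{0,l}$, $g_{1,l}$ have no constant terms and involve pairwise disjoint sets of variables. Hence all the values are linearly independent.
\end{proof}

\section{The birational sequence}\label{sec:sequence}

\subsection{Construction}
Let $w$ be the number of pairs $(\varphi,i)$, where $\varphi$ is an embedding of a model into $\Theta$ and $i\in[12]$. Put
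$$
p=w+12,\qquad C=p\,(|\sV|+1).
$$
Let $G=SL_n$ with $n\ge C$, and let $m=n-p|\sV|$, so that $m\ge p$. Identify $J=[n]\setminus[m]$ with $p$ consecutive ordered copies $\sV_s$ of $\sV$, indexed by $s\in\Z/p\Z$. Let $\sY_s\subset\sV_s$ be the copy of $\sY$. Let $\widehat H$ be the block diagonal $J\times J$ matrix made of $p$ copies of $H$, each with its own variables.

For $1\le s\le m-p+1$, call $W_s=\{s,\dots,s+w-1\}$ a \emph{window}, and identify it with the set of pairs $(\varphi,i)$. Windows whose indices are congruent modulo $p$ are disjoint. The twelve integers following $W_s$ lie in $[m]$, and they belong to no window $W_{s'}$ with $s'\equiv s$.

We define $J\times[m]$ matrices $A$, $A'$ and $B_s$. They have new, distinct variables at the positions listed below, and zeros elsewhere.
\begin{itemize}
\item[-] $A$: all positions whose row lies in none of the $\sY_s$.
\item[-] $A'$: the positions with row in $\sY_s$ and column in no window $W_{s'}$ with $s'\equiv s$.
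\item[-] $B_s$: certain positions in $\sV_s\times W_s$. Column $(\varphi,i)$ has variables $t^\varphi_{ih}$ in the twelve rows $\varphi(i,h)$, and variables in the $|\sY|-12$ rows of $\sY_s$ outside the image of $\varphi$.
\end{itemize}
Put $B_s=0$ for $s>m-p+1$.

Let $L$ be the lower unitriangular $m\times m$ matrix with new variables below the diagonal. Let $L_s$ agree with $L$ in column $s$ and with the identity matrix elsewhere. Then $L_{\ge s}=L_s\cdots L_m$ agrees with $L$ in the columns $\ge s$ and with the identity in the others. Finally, let $Q$ be a product, in any order and with new variables, of one root subgroup element for each positive root of $GL_J$ not used in $\widehat H$.

For a $J\times[m]$ matrix $B$ put $\mathbf u(B)=\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$. Regard $L_s$, $\widehat H$ and $Q$ as block diagonal elements of $SL_n$, and define
\begin{equation}\label{eq:pi}
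\pi(z)=\mathbf u(A)\;\widehat H\;\mathbf u(B_1)L_1\;\mathbf u(B_2)L_2\cdots\mathbf u(B_m)L_m\;\mathbf u(A')\;Q.
\end{equation}
Every factor is a product of root subgroup elements, one for each of its variables. Let $S$ be the resulting sequence of positive roots.

\subsection{Birationality}
Multiplying out \eqref{eq:pi}, and using $\widehat HA'=A'$, we get
$$
\pi(z)=\begin{pmatrix}L&0\\ AL+A'+\sum_s\widehat HB_sL_{\ge s}&\ \widehat HQ\end{pmatrix}.
$$
The matrix $\widehat HB_sL_{\ge s}$ is supported on $\sV_s\times W_s$, and $AL$ vanishes in the rows $\sY_s$. Hence
\begin{align}
\pi_{\sY_s,W_s}&=(\widehat HB_s)_{\sY_s,W_s}\,L_{W_s,W_s},\label{eq:window}\\
\pi_{yd}&=A'_{yd}\quad\text{if $y\in\sY_s$ and $d\in[m]$ lies in no $W_{s'}$ with $s'\equiv s$}.\label{eq:gap}
\end{align}
Moreover, by the definition of $B_s$,
\begin{equation}\label{eq:entries}
(\widehat HB_s)_{\varphi(j),(\varphi,i)}=u^\varphi_{ij},
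\end{equation}
where $u^\varphi_{ij}$ is formed with the variables of $B_s$ and of the copy of $H$ on $\sV_s$.

\begin{lem}
The sequence $S$ is birational, and no root occurs in it more than twice.
\end{lem}

\begin{proof}
The matrices $A$, $A'$, $B_1,\dots,B_m$ together have $|J|$ variables in each column, so $S$ has length $\binom n2$. A root is repeated only when its position occurs both in $A$ and in some $B_s$. The supports of the $B_s$ are pairwise disjoint, so no root occurs three times.

We recover all variables rationally from $\pi(z)$. The upper left block gives $L$. The block $\widehat HQ$ uses each positive root of $GL_J$ exactly once, so it determines the variables of $\widehat H$ and $Q$. Equations \eqref{eq:gap} and \eqref{eq:window} then give $A'$ and $(\widehat HB_s)_{\sY_s,W_s}$. By \eqref{eq:entries} and Proposition~\ref{prop:force}\,i), we can solve for the $t^\varphi_{ih}$. The remaining rows of $\sY_s$ give the other variables of $B_s$. Now the lower left block determines $AL$, and hence $A$.
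\end{proof}

\section{The essential monoids of $S$}\label{sec:proof}

\subsection{The special linear group}
\begin{prop}\label{prop:sl}
Let $S$ be the sequence of section~\ref{sec:sequence}. Let $\la$ be a dominant weight with $\langle\la,\alpha_k^\vee\rangle>0$ for some $w\le k\le m-12$. Then $\Gamma(\la)$ is bad for every monomial order.
\end{prop}

\begin{proof}
Let $W_s$ be the window ending in $k$. Fix an order, and choose $\varphi$ by Proposition~\ref{prop:force}\,ii), applied to the variables of $B_s$ and of the copy of $H$ on $\sV_s$. Put
$$
I'=\{(\varphi,i)\mid i\in[12]\}\subset W_s,\qquad I''=\{\varphi(j)\mid j\in[12]\}\subset\sY_s.
$$
We show that $\nu(\C[u^\varphi_{ij}])$ is derived from $\Gamma(\la)$. The claim then follows from Proposition~\ref{prop:core} and Lemma~\ref{lem:derived}.

\emph{Passing to an open cell.} Reorder $[n]$ as follows: first $[k]\setminus I'$, then $I'$, then $I''$, then the rest. The points of $G/P_\la$ are partial flags containing a subspace of dimension $k$. Let $\mathcal O$ be the coordinate ring of the open cell centred at the coordinate flag of the new ordering. This cell is the nonvanishing locus of an extremal weight vector $\xi_0\in V(\la)^*$, and $\mathcal O=\bigcup_dV(d\la)^*/\xi_0^d$. We pull functions back along $\pi$, so that $\mathcal O\subset\C(z)$. Then
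\begin{equation}\label{eq:cell}
\{0\}\times\nu(\mathcal O)=\bigl(\Gamma(\la)+\Z(1,\nu(\xi_0))\bigr)\cap(\{0\}\times\Z^N),
\end{equation}
so $\nu(\mathcal O)$ is derived from $\Gamma(\la)$.

A flag in the cell is represented by a unique matrix
$$
\begin{pmatrix}1&0\\Z&1\end{pmatrix}\begin{pmatrix}g'&0\\0&g''\end{pmatrix}.
$$
Here $g'$ has size $k$, and $g',g''$ are block lower unitriangular for the new ordering, with the block sizes prescribed by $\la$. The ring $\mathcal O$ is the polynomial ring in the entries of $Z$ and the free entries of $g'$ and $g''$.

Write
$$
\pi(z)=\begin{pmatrix}\pi'&0\\ *&\pi''\end{pmatrix},\qquad\pi'=L_{[k],[k]}.
$$
For the flag of $\pi(z)$, the matrix $Z$ is the lower left block multiplied on the right by $(\pi')^{-1}$. The matrices $g'$ and $g''$ represent the flags spanned by the initial columns of $\pi'$ and $\pi''$. Since $\pi'$ is lower triangular and $W_s$ is a final segment of $[k]$, equation \eqref{eq:window} gives $Z_{\sY_s,W_s}=(\widehat HB_s)_{\sY_s,W_s}$. By \eqref{eq:entries}, the entries of $Z_{I'',I'}$ are the $u_{ij}^\varphi$.

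\emph{Restricting the weights.} Give $z_r$ the weight $\beta_r$. By $T$-equivariance, the coordinate of $\mathcal O$ in row $j$ and column $i$ is homogeneous of weight $\epsilon_i-\epsilon_j$. A nonzero homogeneous element $f$ has weight $\operatorname{wt}(\nu(f))$.

Let $\Lambda'$ be the lattice spanned by the $\epsilon_i-\epsilon_j$ with $i,j\in I'\cup I''$. Let $\mathcal O'\subset\mathcal O$ be the sum of the weight spaces with weights in $\Lambda'$. Then $\nu(\mathcal O')=\nu(\mathcal O)\cap\operatorname{wt}^{-1}(\Lambda')$ is derived from $\nu(\mathcal O)$. The weights of the coordinates are positive roots for the new ordering, and $I'\cup I''$ is an interval in that ordering. Hence $\mathcal O'$ is generated by the entries of $Z_{I'',I'}$, $g'_{I',I'}$ and $g''_{I'',I''}$.

\emph{Separating the variables.} The entries of $g'$ involve only the variables of $L$. Consider a free entry of $g''_{I'',I''}$. Its row lies in a later block than its column, so the block of its column ends at a position $d\le11$. That column is the unique vector in the span of the first $d$ columns of $\pi''$ with prescribed coordinates at the first $d$ elements of $I''$. So the entry is a rational function of $\pi_{I'',\{k+1,\dots,k+d\}}$. By \eqref{eq:gap}, it involves only the variables of $A'$.

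The $u^\varphi_{ij}$ involve no variable of $L$ or $A'$. By Lemma~\ref{lem:tensor}, $\nu(\C[u^\varphi_{ij}])$ is derived from $\nu(\mathcal O')$.
\end{proof}

\subsection{Proof of part i) of the theorem}\label{sec:levi}
Let $G$ have rank greater than $C$. Then $G$ is classical, and deleting at most one node of its Dynkin diagram leaves a diagram of type $\mathtt A_{n-1}$ with $n\ge\operatorname{rank}G$. Let $S'$ be the sequence of section~\ref{sec:sequence} for the corresponding subgroup $SL_n$, and let $N'$ be its length.

Let $S$ consist of $S'$ followed by the remaining positive roots of $G$, each taken once. These remaining roots parametrize the unipotent radical of a parabolic subgroup, so $S$ is birational. Let $\mathcal A=\{\alpha_k\mid w\le k\le m-12\}$. This set has $n-C+1$ elements, so it omits fewer than $C$ simple roots.

For a weight vector $\xi\in V(d\la)^*$, the polynomial $\xi(\pi(z)v_{d\la})$ is homogeneous. If its weight is not in the root lattice of $SL_n$, then none of its exponents lies in $\Z^{N'}\subset\Z^N$. Otherwise it involves only the first $N'$ variables. The polynomials of the second kind are exactly those which $S'$ attaches to the weight vectors in the dual of the irreducible $SL_n$-module generated by $v_{d\la}$. Therefore
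\begin{equation}\label{eq:levi}
\Gamma(\la)\cap(\Z\times\Z^{N'})=\Gamma'(\la'),
\end{equation}
where $\la'$ is the restriction of $\la$ to $SL_n$, and $\Gamma'(\la')$ is formed with $S'$ and the restricted order. This monoid is bad by Proposition~\ref{prop:sl}. By Lemma~\ref{lem:derived}, so are $\Gamma(\la)$ and $\Gamma$.\qed

\section{Degenerations and weight functions}\label{sec:deg}

\subsection{Proof of part ii)}
Write $R=\bigoplus_\mu R(\mu)\otimes V(\mu)^*$, where $R(\mu)$ is the space of highest weight vectors in the isotypic component of $V(\mu)^*$. By \cite[\S15.2]{FFL},
$$
\operatorname{gr}R=\bigoplus_{(\mu,\bm)\in\Gamma}R(\mu)\otimes\xi_{\mu,\bm},\qquad
(f\otimes\xi_{\mu,\bm})(f'\otimes\xi_{\mu',\bm'})=ff'\otimes\xi_{\mu+\mu',\bm+\bm'}.
$$
The derivation of this formula does not use finite generation or saturation. Thus $\operatorname{gr}R$ is a domain graded by $\Lambda\times\Z^N$. Let $\Delta$ be the monoid of degrees that occur. For $0\ne f\in R(\la)$, the elements $f^d\otimes\xi_{d\la,\bm}$ span a copy of $\C[\Gamma(\la)]$, and $\Delta\cap(\Z\la\times\Z^N)\simeq\Gamma(\la)$.

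If $\operatorname{gr}R$ were finitely generated, then $\Delta$ and $\Gamma(\la)$ would be finitely generated, contrary to i). Next, take an element of $\Z\Gamma(\la)\setminus\Gamma(\la)$ with a positive multiple in $\Gamma(\la)$. It gives a quotient of homogeneous elements which is integral over $\operatorname{gr}R$ and whose degree is not in $\Delta$. So $\operatorname{gr}R$ is not normal.

Finally, the element $(1,\nu(\xi_0))$ of $\Gamma'(\la')\subset\Gamma(\la)$ defines an affine open subscheme $\operatorname{Spec}\C[\Delta_0]$ of $\operatorname{Proj}\C[\Gamma(\la)]$, with $\Delta_0\subset\Z^N$. By \eqref{eq:cell} and \eqref{eq:levi}, $\Delta_0\cap\Z^{N'}=\nu(\mathcal O)$. This monoid is bad by the proof of Proposition~\ref{prop:sl}, so $\C[\Delta_0]$ is not finitely generated.\qed

\subsection{Proof of part iii)}
Fix $\la$ and $k$. We obtained the monoid \eqref{eq:half} from $\Gamma(\la)$ by a chain of the two operations of section~\ref{sec:monoids}. This chain, including the choices of $\varphi$ and $q$, and the pair $(\gamma_1,\gamma_2)$ depend on the order only through the values of finitely many rational functions and finitely many comparisons between such values. There are only finitely many $\varphi$ and $q$, so these functions can be listed independently of the order.

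It follows that there is a finite arrangement of rational hyperplanes in $\R^N$ such that the chain and the pair $(\gamma_1,\gamma_2)$ are the same for all orders refining weight functions in one open chamber. We may also assume that $\Psi(\gamma_1)>0$ and $\Psi(\gamma_2)>0$ on each chamber.

Any nonempty open cone meets one of the chambers. For $\Psi$ in this chamber, $\Gamma(\la)$ determines the monoid \eqref{eq:half}. That monoid contains all $\gamma\in\Z\gamma_1\oplus\Z\gamma_2$ with $\Psi(\gamma)<0$ and none with $\Psi(\gamma)>0$, so it determines the ratio $\Psi(\gamma_1)/\Psi(\gamma_2)$. Since $\gamma_1$ and $\gamma_2$ are linearly independent, this ratio takes infinitely many values on the integral points of any nonempty open subcone of the chamber. Hence $\Gamma(\la)$ takes infinitely many values.\qed

\end{document}
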